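\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\opt}{Opt}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\newcommand{\Stab}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{\bfseries One Induction Suffices for the Hardness of\\ Cardinality Constrained Max-Cut and Max-2-Sat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austrin and Stankovi\'c proved that it is UG-hard to approximate Max-Cut with a cardinality constraint within $\approx 0.858$, and Max-$k$-Vertex-Cover within $\approx 0.929$. We give a short proof of these results, for every cardinality and every correlation parameter that they consider. It does not invoke Majority is Stablest, the invariance principle, Borell's theorem, the hypercontractive theorem or list decoding. Soundness follows from two elementary inequalities about a single bit and one induction on the number of bits. The error term of this induction is bounded directly by a power of the value of the Unique Games instance.
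\end{abstract}

\section{Introduction}

In a Boolean Max-$2$-CSP we are given constraints on pairs of Boolean variables, and we want to satisfy as many of them as possible. Semidefinite programming approximates Max-Cut within $\approx 0.878$ \cite{GW} and Max-$2$-Sat within $\approx 0.940$ \cite{LLZ}. Matching hardness results \cite{KKMO,MOO,Aus} are based on the Unique Games Conjecture (UGC) of Khot \cite{Khot}.

A global cardinality constraint prescribes the fraction $q$ of variables that are set to true. We call the resulting problems CC-Max-Cut and CC-Max-$2$-Sat. The monotone case of the latter is Max-$k$-VC, which asks for $k$ vertices of a graph covering as many edges as possible. Raghavendra and Tan \cite{RT} gave algorithms for these problems, with ratios numerically evaluated as $\approx 0.858$ and $\approx 0.929$. After Manurangsi \cite{Man} had shown that Max-$k$-VC is UG-hard within $\approx 0.944$, Austrin and Stankovi\'c \cite{AS} obtained hardness that numerically matches both algorithms. Their reduction extends that of Austrin, Khot and Safra \cite{AKS}.

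The reduction is easy to describe, and the work lies in its soundness. The analysis in \cite{AS} first isolates a set of vertices at which the noise stability is too small. It finds an influential coordinate at each of them by a version of the Majority is Stablest theorem from \cite{DMR}, and then decodes from short lists of influential coordinates. That version of Majority is Stablest rests on the invariance principle \cite{MOO} and on Borell's isoperimetric theorem \cite{Bor}.

The simplest substitute that we know is the proof of Majority is Stablest by De, Mossel and Neeman \cite{DMN}. It has two stages. An induction on the dimension bounds the noise stability up to a sum of third moments, and the hypercontractive theorem then bounds these moments in terms of influences. The decoding remains as a further stage. Another proof, for the uniform measure, uses stochastic calculus together with a hypercontractive inequality \cite{EMR}. This suggests the following question.
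\begin{quote}
\centering
Can the induction itself deliver a labeling of the Unique Games instance?
\end{quote}

\paragraph{Our results}
We show that it can, and obtain self-contained proofs of the two main theorems of \cite{AS}.

\begin{thm}\label{thm:cut}
CC-Max-Cut is UG-hard to approximate within $\beta^{cc}_{cut}+\eps$ for all $\eps>0$. Here $\beta^{cc}_{cut}\approx 0.858$.
\end{thm}

\begin{thm}\label{thm:vc}
Max-$k$-VC is UG-hard to approximate within $\beta^{cc}_{vc}+\eps$ for all $\eps>0$. Here $\beta^{cc}_{vc}\approx 0.929$.
\end{thm}

The constants are those of \cite{AS} and are defined in Section~\ref{sec:constants}. The bounds carry over to the more general problems CC-Max-$2$-Lin and CC-Max-$2$-Sat. We also prove the refined statements for each fixed $q$ (Theorems~\ref{thm:cutq} and~\ref{thm:vcq}) and the density theorem behind them (Theorem~\ref{thm:reduction}). Our tools are Taylor's theorem, Parseval's identity, and the inequalities of Jensen and H\"older. A recent preprint \cite{UGT} announces a proof of the UGC. We do not use it, but with it ``UG-hard'' can be read as ``NP-hard''.

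\paragraph{Overview of proof ideas}
We need to bound $\E[f(x)g(y)]$ from below for negatively correlated strings $x$ and $y$. Following \cite{DMN}, we fix one coordinate at a time and track the Gaussian quadrant probability $\Gamma_\rho(\E f,\E g)$. By Taylor's theorem, fixing coordinate $n$ costs only $O(|\hat f(\{n\})|^3+|\hat g(\{n\})|^3)$. Our departure from \cite{DMN} is that we never add these costs up. We pay each of them on the spot from the potential
\[
R(f)=\sum_i\Big(\sum_{A\ni i}\theta^{-|A|}\hat f(A)^2\Big)^{1+s},
\]
where $\theta$ is slightly below $1$ and $s>0$ is small. When coordinate $n$ is fixed, the term $i=n$ disappears, and it covers the cost. No other term grows on average, because the factor $\theta^{-1}$ leaves enough slack for the exponent $1+s$. This is an inequality about one bit, with a proof of a few lines.

For a slightly smoothed function, $R$ is controlled by the probability that two independent runs of H\aa stad's decoding \cite{Has} return the same label. Averaged over the vertices, that probability is at most the value of the Unique Games instance. So no influence threshold, set of good vertices or list of labels is needed.

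Several ingredients are borrowed. The reduction and the use of the convexity of $\Gamma_\rho$ are from \cite{AKS,AS}, building on \cite{KKMO}. The Hessian computation in Lemma~\ref{lem:gauss} is due to Mossel and Neeman \cite{MN}, and its use in an induction on bits is due to \cite{DMN}. Lemma~\ref{lem:moment} is a crude vector-valued form of the two-point inequality that underlies Bonami's hypercontractive theorem \cite{Bon,OD}, and the smoothing step is standard \cite{KKMO,MOO}. Our contribution is the potential $R$, which lets one induction do the work of both stages of \cite{DMN} and feeds directly into the decoding.

\paragraph{Organization}
Section~\ref{sec:prelim} contains notation and definitions. The induction is carried out in Section~\ref{sec:stability}. Section~\ref{sec:reduction} analyzes the reduction and derives the hardness results, and Section~\ref{sec:conclusion} lists some open questions.

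\section{Preliminaries}\label{sec:prelim}

\subsection{Notational Conventions}

We regard a weighted multigraph $G=(V,E)$ as the distribution of a random edge $(X,Y)$, symmetric in $X$ and $Y$. For $S,T\subseteq V$, let $w(S)=\Pr[X\in S]$, and let $w(S,T)$ be the probability that one endpoint lies in $S$ and the other in $T$. The weights of the edges cut and covered by $S$ are then
\begin{equation}\label{eq:objectives}
w(S,S^c)=2w(S)-2w(S,S),\qquad w(S,V)=2w(S)-w(S,S).
\end{equation}
For $h\colon V\to[0,1]$ we put $w(h)=\E[h(X)]$ and $w(h,h)=\E[h(X)h(Y)]$. For indicator functions this agrees with the notation for sets. In an unweighted multigraph the random edge is uniform.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

\begin{defn}
Let $Z_1,Z_2$ be jointly normal with mean $0$, variance $1$ and correlation $\rho\in(-1,0)$. For $a,b\in[0,1]$, set
\[
\Gamma_\rho(a,b)=\Pr[Z_1\le\Phi^{-1}(a),\ Z_2\le\Phi^{-1}(b)],\qquad \Gamma_\rho(a)=\Gamma_\rho(a,a).
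\]
\end{defn}

This function is continuous in $\rho$, and changing $a$ or $b$ by $\delta$ changes it by at most $\delta$. Inclusion--exclusion and the symmetry $(Z_1,Z_2)\mapsto(-Z_1,-Z_2)$ give
\begin{equation}\label{eq:complement}
\Gamma_\rho(1-a)=1-2a+\Gamma_\rho(a).
\end{equation}

\subsection{Problem Definitions}

\begin{defn}
Given an unweighted multigraph and an integer $k$, \emph{CC-Max-Cut} asks for a set $S$ of exactly $k$ vertices maximizing $w(S,S^c)$, and \emph{Max-$k$-VC} asks for such a set maximizing $w(S,V)$. An instance on $N$ vertices has \emph{cardinality constraint} $q$ if $k=\lfloor qN\rfloor$.
\end{defn}

\begin{defn}
A \emph{Unique Games instance} $\Lambda$ is a bipartite multigraph $(\mathcal U\sqcup\mathcal V,\mathcal E)$, regular on each side, with a permutation $\pi_e$ of $[L]$ on every edge $e$. A labeling $z\colon\mathcal U\sqcup\mathcal V\to[L]$ satisfies $e=(u,v)$ if $\pi_e(z(u))=z(v)$. The largest fraction of edges satisfied by a labeling is $\opt(\Lambda)$.
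\end{defn}

We take the conjecture in the same regular form as \cite{AS}. A problem is \emph{UG-hard} if the conjecture implies that it is NP-hard.

\begin{conj}[Unique Games Conjecture]
For each $\gamma>0$ there is an $L$ such that, on instances with $L$ labels, it is NP-hard to tell $\opt(\Lambda)\ge1-\gamma$ from $\opt(\Lambda)\le\gamma$.
\end{conj}

\subsection{Analysis of Boolean Functions}

For $q\in(0,1)$, let $\kappa(q)$ be the set of $\rho\in(-1,0)$ with $\rho\ge-\min\{\frac q{1-q},\frac{1-q}q\}$. For $\rho\in\kappa(q)$, define a probability distribution $\nu$ on pairs of bits by
\[
t=q(1-q)(1-\rho),\qquad \nu(0,1)=\nu(1,0)=t,\qquad \nu(1,1)=q-t,\qquad \nu(0,0)=1-q-t.
\]
Each of the two bits equals $1$ with probability $q$. The function $\chi(\xi)=(\xi-q)/\sqrt{q(1-q)}$ satisfies
\[
\E\chi=0,\qquad \E\chi^2=1,\qquad \E_{(\xi,\zeta)\sim\nu}[\chi(\xi)\chi(\zeta)]=\rho .
\]
Throughout, $(\xi,\zeta)\sim\nu$ and $(x,y)\sim\nu^{\otimes n}$, and expectations on $\{0,1\}^n$ refer to the $q$-biased measure.

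The products $\chi_A(x)=\prod_{i\in A}\chi(x_i)$, $A\subseteq[n]$, form an orthonormal basis, and we write $f=\sum_A\hat f(A)\chi_A$. If $f$ takes values in $[0,1]$, then $\sum_A\hat f(A)^2\le1$. The \emph{noise stability} of $f$ is
\[
\Stab_\rho(f)=\E[f(x)f(y)]=\sum_A\rho^{|A|}\hat f(A)^2 .
\]
For $\theta\in(0,1)$, let $T_\theta f(x)$ be the average of $f$ after each bit of $x$ is independently resampled with probability $1-\theta$. This operator preserves the range $[0,1]$ and multiplies $\hat f(A)$ by $\theta^{|A|}$.

\begin{defn}
The \emph{decoding weights} of $f\colon\{0,1\}^n\to[0,1]$ are
\[
\lambda_i(f)=\sum_{A\ni i}\frac{\hat f(A)^2}{|A|},\qquad i\in[n].
\]
\end{defn}

Thus $\lambda_i(f)$ is the probability of obtaining $i$ when we choose $A$ with probability $\hat f(A)^2$ and then a uniform element of $A$, as in \cite{Has}. Clearly $\sum_i\lambda_i(f)\le1$, and each $\lambda_i$ is a convex function of $f$.

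\section{A Lower Bound on Noise Stability}\label{sec:stability}

Fix $q\in(0,1)$ and $\rho\in\kappa(q)$. The goal of this section is the following inequality.

\begin{thm}\label{thm:stability}
For every $\eps>0$ there are $s\in(0,1/2]$ and $B>0$ such that, for all $n$ and all $f\colon\{0,1\}^n\to[0,1]$,
\[
\Stab_\rho(f)\ \ge\ \Gamma_\rho(\E f)-\eps-B\Big(\sum_i\lambda_i(f)^2\Big)^{s}.
\]
\end{thm}

The proof has one parameter $\eta\in(0,1/2)$, and we write $\theta=1-\eta$.

\subsection{Two Inequalities for One Bit}

\begin{lemma}\label{lem:gauss}
We have $\Gamma_\rho(a,b)\le ab$, and $a\mapsto\Gamma_\rho(a)$ is convex on $[0,1]$. Moreover, there is $C=C(q,\rho,\eta)>0$ such that, whenever $a+a'\chi$ and $b+b'\chi$ take values in $[\eta,1-\eta]$,
\[
\E\big[\Gamma_\rho\big(a+a'\chi(\xi),\,b+b'\chi(\zeta)\big)\big]\ \ge\ \Gamma_\rho(a,b)-C\big(|a'|^3+|b'|^3\big).
\]
\end{lemma}

\begin{proof}
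For $a,b\in(0,1)$, let $\sigma=\Phi^{-1}(a)$ and $\tau=\Phi^{-1}(b)$, and let $\psi>0$ be the density of $(Z_1,Z_2)$ at $(\sigma,\tau)$. Conditioning on $Z_1$ gives $\partial_a\Gamma_\rho=\Phi\big((\tau-\rho\sigma)/\sqrt{1-\rho^2}\big)$, and symmetrically for $\partial_b\Gamma_\rho$. Hence $\Gamma_\rho$ is smooth on $(0,1)^2$, with second partial derivatives
\[
\Gamma_{aa}=\frac{-\rho\psi}{\phi(\sigma)^2},\qquad
\Gamma_{ab}=\frac{\psi}{\phi(\sigma)\phi(\tau)},\qquad
\Gamma_{bb}=\frac{-\rho\psi}{\phi(\tau)^2}.
\]
All three are positive, so $\Gamma_\rho$ is convex along the diagonal and in each variable. Since $\Gamma_\rho(0,b)=0$ and $\Gamma_\rho(1,b)=b$, it follows that $\Gamma_\rho(a,b)\le ab$.

For the last claim, expand $\Gamma_\rho$ to second order around $(a,b)$, a point of $[\eta,1-\eta]^2$. The linear term has mean zero, and twice the mean of the quadratic term is
\[
\Gamma_{aa}a'^2+2\rho\,\Gamma_{ab}a'b'+\Gamma_{bb}b'^2
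=-\rho\psi\Big(\frac{a'}{\phi(\sigma)}-\frac{b'}{\phi(\tau)}\Big)^2\ge0 .
\]
The remainder is at most $C(|a'|^3+|b'|^3)$ in absolute value, since $\chi$ is bounded and the third derivatives of $\Gamma_\rho$ are bounded on the compact square $[\eta,1-\eta]^2$.
\end{proof}

\begin{lemma}\label{lem:moment}
There is $s=s(q,\eta)\in(0,1/2]$ such that all vectors $\mathbf a,\mathbf b$ in a Euclidean space satisfy
\[
\E\|\mathbf a+\chi\mathbf b\|^{2+2s}\le\big(\|\mathbf a\|^2+\theta^{-1}\|\mathbf b\|^2\big)^{1+s}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $\|\mathbf a\|^2+\theta^{-1}\|\mathbf b\|^2=1$, and let $Z=\|\mathbf a+\chi\mathbf b\|^2$. Then $\E Z=\|\mathbf a\|^2+\|\mathbf b\|^2\le1-\eta\|\mathbf b\|^2$. Also $\big|Z-\|\mathbf a\|^2\big|\le(2|\chi|+\chi^2)\|\mathbf b\|$, so
\[
\E Z^2\le1+\Var Z\le1+K\|\mathbf b\|^2,\qquad\text{where } K=\E(2|\chi|+\chi^2)^2\ge1 .
\]
Take $s=\eta/(2K)$. By the weighted AM--GM inequality,
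\[
\E Z^{1+s}\le(1-s)\E Z+s\E Z^2\le1-\big((1-s)\eta-sK\big)\|\mathbf b\|^2\le1.\qedhere
\]
\end{proof}

\subsection{The Induction}

With $C$ and $s$ as in the two lemmas, define
\[
I_i(f)=\sum_{A\ni i}\theta^{-|A|}\hat f(A)^2,\qquad R(f)=\sum_{i=1}^nI_i(f)^{1+s}.
\]

\begin{lemma}\label{lem:induction}
For all $n\ge0$ and all $f,g\colon\{0,1\}^n\to[\eta,1-\eta]$,
\[
\E[f(x)g(y)]\ \ge\ \Gamma_\rho(\E f,\E g)-C\big(R(f)+R(g)\big).
\]
\end{lemma}

\begin{proof}
For $n=0$ this is $ab\ge\Gamma_\rho(a,b)$. For $n\ge1$, let $f_\xi$ be $f$ with its last bit fixed to $\xi$, so that
\[
\widehat{f_\xi}(A)=\hat f(A)+\chi(\xi)\hat f(A\cup\{n\}),\qquad A\subseteq[n-1].
\]
In particular $\E f_\xi=\E f+\chi(\xi)\hat f(\{n\})$. Apply the induction hypothesis to $f_\xi$ and $g_\zeta$, average over $(\xi,\zeta)\sim\nu$, and use Lemma~\ref{lem:gauss}. This gives
\[
\E[f(x)g(y)]\ \ge\ \Gamma_\rho(\E f,\E g)-C\Big(|\hat f(\{n\})|^3+\E_\xi R(f_\xi)+|\hat g(\{n\})|^3+\E_\zeta R(g_\zeta)\Big).
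\]
By symmetry it suffices to prove that
\begin{equation}\label{eq:potential}
|\hat f(\{n\})|^3+\E_\xi R(f_\xi)\le R(f).
\end{equation}
We compare the two sides term by term. Since $|\hat f(\{n\})|\le1$ and $2+2s\le3$, we have $|\hat f(\{n\})|^3\le I_n(f)^{1+s}$. For $i<n$, let $\mathbf a$ and $\mathbf b$ be the vectors with entries $\theta^{-|A|/2}\hat f(A)$ and $\theta^{-|A|/2}\hat f(A\cup\{n\})$, indexed by the sets $A$ with $i\in A\subseteq[n-1]$. Then
\[
I_i(f_\xi)=\|\mathbf a+\chi(\xi)\mathbf b\|^2,\qquad I_i(f)=\|\mathbf a\|^2+\theta^{-1}\|\mathbf b\|^2 .
\]
So $\E_\xi I_i(f_\xi)^{1+s}\le I_i(f)^{1+s}$ by Lemma~\ref{lem:moment}, and \eqref{eq:potential} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Assume $\eps<1$ and take $\eta=\eps(1-|\rho|)/6$. We apply Lemma~\ref{lem:induction} with both functions equal to
\[
F=\eta+(1-2\eta)T_\theta f ,
\]
which takes values in $[\eta,1-\eta]$. We will use twice that $dp^d\le1+p+\dots+p^{d-1}\le1/(1-p)$ for $p\in(0,1)$ and integers $d\ge1$.

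For $A\ne\emptyset$ we have $|\hat F(A)|\le\theta^{|A|}|\hat f(A)|$, so $I_i(F)\le\sum_{A\ni i}\theta^{|A|}\hat f(A)^2\le\lambda_i(f)/\eta$. By H\"older's inequality and $\sum_i\lambda_i(f)\le1$,
\[
\eta^{1+s}R(F)\le\sum_i\lambda_i(f)^{1-s}\big(\lambda_i(f)^2\big)^s\le\Big(\sum_i\lambda_i(f)^2\Big)^s .
\]
It remains to replace $F$ by $f$. Since $|F-T_\theta f|\le\eta$ pointwise, we have $\Gamma_\rho(\E F)\ge\Gamma_\rho(\E f)-2\eta$ and $\Stab_\rho(F)\le\Stab_\rho(T_\theta f)+2\eta$. Finally, as $1-\theta^{2d}\le2\eta d$,
\[
|\Stab_\rho(T_\theta f)-\Stab_\rho(f)|\le\sum_A|\rho|^{|A|}\big(1-\theta^{2|A|}\big)\hat f(A)^2\le\frac{2\eta}{1-|\rho|}.
\]
These three losses add up to at most $\eps$, so the theorem holds with $B=2C\eta^{-1-s}$.
\end{proof}

\section{Hardness Reduction}\label{sec:reduction}

The next theorem is Theorem~3.1 of \cite{AS}, with soundness extended from sets to functions with values in $[0,1]$.

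\begin{thm}\label{thm:reduction}
Let $q\in(0,1)$, $\rho\in\kappa(q)$ and $\eps>0$. For all sufficiently small $\gamma>0$, a Unique Games instance $\Lambda$ can be mapped to a weighted multigraph $G=(V,E)$ such that the following hold.
\begin{itemize}
\item \emph{Completeness:} If $\opt(\Lambda)\ge1-\gamma$, then some $S\subseteq V$ has $w(S)=q$ and $w(S,S^c)\ge2q(1-q)(1-\rho)-2\gamma$.
\item \emph{Soundness:} If $\opt(\Lambda)\le\gamma$, then $w(h,h)\ge\Gamma_\rho(w(h))-\eps$ for every $h\colon V\to[0,1]$. In particular, $w(S,S)\ge\Gamma_\rho(w(S))-\eps$ for every $S\subseteq V$.
\end{itemize}
The construction takes time polynomial in $2^L$ and the size of $\Lambda$.
\end{thm}

\begin{proof}
For $x\in\{0,1\}^L$ and $e\in\mathcal E$, write $x^e=x\circ\pi_e^{-1}$. Let $V=\mathcal V\times\{0,1\}^L$. To sample an edge of $G$, choose $u\in\mathcal U$ uniformly, two independent uniform edges $e_1=(u,v_1)$ and $e_2=(u,v_2)$ at $u$, and $(x,y)\sim\nu^{\otimes L}$. The endpoints are
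\[
X=(v_1,x^{e_1}),\qquad Y=(v_2,y^{e_2}).
\]
By regularity, $e_1$ and $e_2$ are each uniform in $\mathcal E$, and each endpoint consists of a uniform vertex of $\mathcal V$ and an independent $q$-biased string.

\emph{Completeness:} Let $z$ satisfy at least a $1-\gamma$ fraction of $\mathcal E$, and let $S=\{(v,x):x_{z(v)}=1\}$. Then $w(S)=q$. With probability at least $1-2\gamma$, both $e_1$ and $e_2$ are satisfied. In that case the edge is cut exactly when $x_{z(u)}\ne y_{z(u)}$, which has probability $2t\le1$. Hence $w(S,S^c)\ge2t-2\gamma$.

\emph{Soundness:} Given $h$, define functions on $\{0,1\}^L$ by
\[
f_v(x)=h(v,x)\quad(v\in\mathcal V),\qquad f_u(x)=\E_{e=(u,v)}[f_v(x^e)]\quad(u\in\mathcal U).
\]
Then $w(h)=\E_u\E f_u$. Since $e_1$ and $e_2$ are independent given $u$, we also have $w(h,h)=\E_u\Stab_\rho(f_u)$.

The $i$-th decoding weight of $x\mapsto f_v(x^e)$ is $\lambda_{\pi_e(i)}(f_v)$, so by convexity $\lambda_i(f_u)\le\E_{e=(u,v)}\lambda_{\pi_e(i)}(f_v)$. Label the vertices of $\Lambda$ independently, giving each vertex the label $i$ with probability at least the $i$-th decoding weight of its function. This is possible because the weights sum to at most $1$. The expected fraction of satisfied edges is at most $\opt(\Lambda)$, and therefore
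\[
\opt(\Lambda)\ \ge\ \E_u\E_{e=(u,v)}\sum_i\lambda_i(f_u)\lambda_{\pi_e(i)}(f_v)\ \ge\ \E_u\sum_i\lambda_i(f_u)^2 .
\]
Now apply Theorem~\ref{thm:stability}, with error $\eps/2$, to every $f_u$ and average over $u$. As $a\mapsto\Gamma_\rho(a)$ is convex and $a\mapsto a^s$ is concave, Jensen's inequality gives
\[
w(h,h)\ \ge\ \Gamma_\rho(w(h))-\eps/2-B\cdot\opt(\Lambda)^s .
\]
The constants $B$ and $s$ do not depend on $L$, and any $\gamma$ with $B\gamma^s\le\eps/2$ will do.
\end{proof}

The weights are removed by the usual device of duplicating vertices. We include the details because of the exact cardinality constraint.

\begin{lemma}\label{lem:unweighted}
Let $q\in(0,1)$, $\rho\in\kappa(q)$ and $\delta>0$. For regular unweighted multigraphs without loops on $N\ge1/\delta$ vertices, and $k=\lfloor qN\rfloor$, it is UG-hard to distinguish the following cases.
\begin{itemize}
\item \emph{Yes:} Some set $S$ of $k$ vertices has $w(S,S)\le q-t+\delta$.
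\item \emph{No:} Every set $S$ of $k$ vertices has $w(S,S)\ge\Gamma_\rho(q)-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eps=\delta/8$. Choose rationals $q'=c/m$ and $\rho'\in\kappa(q')$ so that $q'$, $t'=q'(1-q')(1-\rho')$ and $\Gamma_{\rho'}(q)$ are within $\eps$ of $q$, $t$ and $\Gamma_\rho(q)$, respectively. (First move $\rho$ slightly towards $0$, and then perturb $q$.) Let $G$ be given by Theorem~\ref{thm:reduction} for $q',\rho',\eps$ and some $\gamma\le\eps$. Fix an integer $M\ge\max\{2,1/\eps\}$.

Replace each vertex $(v,x)$ by $Mc^{|x|}(m-c)^{L-|x|}$ copies, where $|x|$ is the number of ones in $x$. This gives $N=M|\mathcal V|m^L$ vertices. To sample a new edge, sample $(X,Y)$ from $G$ and choose uniform copies of $X$ and $Y$, conditioned on being distinct. Each endpoint is uniform on the $N$ vertices. All edge probabilities have the common denominator $|\mathcal U|D^2$ times a constant independent of the size of $\Lambda$, where $D$ is the degree in $\mathcal U$. So polynomially many parallel edges realize this distribution as a regular unweighted multigraph without loops.

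For a set $S$ of new vertices, let $h(X)$ be the fraction of the copies of $X$ that lie in $S$. Then $w(h)=|S|/N$. Two independent copies coincide with probability at most $1/M$, so $|w(S,S)-w(h,h)|\le\eps$.

If $\opt(\Lambda)\le\gamma$ and $|S|=k$, we get $w(S,S)\ge\Gamma_{\rho'}(k/N)-2\eps\ge\Gamma_\rho(q)-5\eps$. If $\opt(\Lambda)\ge1-\gamma$, let $S$ consist of all copies of the set from the completeness claim. Then $|S|=q'N$, and \eqref{eq:objectives} gives $w(S,S)\le q'-t'+2\eps\le q-t+4\eps$. Adding or deleting at most $2\eps N$ vertices makes $|S|=k$, and each of them changes $w(S,S)$ by at most $2/N$. The resulting set has $w(S,S)\le q-t+8\eps$.
\end{proof}

\subsection{Hardness for CC-Max-Cut}

\begin{thm}\label{thm:cutq}
Let $q\in(0,1)$, $\rho\in\kappa(q)$ and $\eps>0$. CC-Max-Cut with cardinality constraint $q$ is UG-hard to approximate within $\beta^{cc}_{cut}(q,\rho)+\eps$, where
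\[
\beta^{cc}_{cut}(q,\rho)=\frac{1-\Gamma_\rho(q)-\Gamma_\rho(1-q)}{2q(1-q)(1-\rho)} .
\]
\end{thm}

\begin{proof}
In Lemma~\ref{lem:unweighted}, every set of $k$ vertices has $q-\delta\le w(S)\le q$. By \eqref{eq:objectives}, the optimum is at least $2t-4\delta$ in the Yes case and at most $2q-2\Gamma_\rho(q)+2\delta$ in the No case. As $\delta\to0$, the ratio tends to $(q-\Gamma_\rho(q))/t$, which equals $\beta^{cc}_{cut}(q,\rho)$ by \eqref{eq:complement}.
\end{proof}

\subsection{Hardness for Max-$k$-VC and CC-Max-2-Sat}

\begin{thm}\label{thm:vcq}
Let $q\in(0,1)$, $\rho\in\kappa(q)$ and $\eps>0$. Max-$k$-VC with cardinality constraint $q$ is UG-hard to approximate within $\beta^{cc}_{vc}(q,\rho)+\eps$, where
\[
\beta^{cc}_{vc}(q,\rho)=\frac{1-\Gamma_\rho(1-q)}{q\big(1+(1-q)(1-\rho)\big)} .
\]
The same holds for CC-Max-$2$-Sat.
\end{thm}

\begin{proof}
On the same instances, \eqref{eq:objectives} shows that the optimum is at least $q+t-3\delta$ in the Yes case and at most $2q-\Gamma_\rho(q)+\delta$ in the No case. By \eqref{eq:complement}, the ratio tends to $\beta^{cc}_{vc}(q,\rho)$ as $\delta\to0$. For CC-Max-$2$-Sat, read each edge as the disjunction of its endpoints.
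\end{proof}

\subsection{The Constants}\label{sec:constants}

Let $\beta^{cc}_{cut}$ and $\beta^{cc}_{vc}$ be the infima of $\beta^{cc}_{cut}(q,\rho)$ and $\beta^{cc}_{vc}(q,\rho)$ over $q\in(0,1)$ and $\rho\in\kappa(q)$. Theorems~\ref{thm:cut} and~\ref{thm:vc} follow at once from Theorems~\ref{thm:cutq} and~\ref{thm:vcq}.

The decimal values of the two infima were determined numerically in \cite{AS}, where both are found at $q\approx0.365$ and $\rho=-q/(1-q)$. For this $\rho$ we have $t=q$, and the ratios become $1-\Gamma_\rho(q)/q$ and $1-\Gamma_\rho(q)/(2q)$. At $q=0.365$ one has $\Gamma_\rho(q)\approx0.05173$, which gives $0.8583$ and $0.9291$.

\section{Conclusion and Some Open Questions}\label{sec:conclusion}

The soundness of the Austrin--Stankovi\'c reduction comes down to inequality \eqref{eq:potential}: fixing one bit releases enough potential to pay for one Taylor error. We have not changed the reduction, so the gaps between algorithms and hardness at particular values of $q$ remain as in \cite{AS}. The best known of these is Max-Bisection, the case $q=1/2$ of CC-Max-Cut, on which see \cite{BHPZ}.

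Inequality \eqref{eq:potential} does not involve $\Gamma_\rho$, so it can be paired with any smooth function satisfying a one-bit estimate like that of Lemma~\ref{lem:gauss}. It would be interesting to know which constraints of arity three or more admit such a function with a tight value.

\begin{thebibliography}{99}

\bibitem{Aus} P.~Austrin. Balanced Max 2-Sat might not be the hardest. In \emph{Proc.\ STOC}, 2007.

\bibitem{AKS} P.~Austrin, S.~Khot, and M.~Safra. Inapproximability of vertex cover and independent set in bounded degree graphs. \emph{Theory of Computing}, 7, 2011.

\bibitem{AS} P.~Austrin and A.~Stankovi\'c. Global cardinality constraints make approximating some Max-2-CSPs harder. In \emph{Proc.\ APPROX/RANDOM}, 2019. arXiv:1907.04165.

\bibitem{Bon} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann.\ Inst.\ Fourier}, 20, 1970.

\bibitem{Bor} C.~Borell. Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete}, 70, 1985.

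\bibitem{BHPZ} J.~Brakensiek, N.~Huang, A.~Potechin, and U.~Zwick. MAX BISECTION might be harder to approximate than MAX CUT. arXiv:2512.04951, 2025.

\bibitem{DMN} A.~De, E.~Mossel, and J.~Neeman. Majority is Stablest: discrete and SoS. \emph{Theory of Computing}, 12(4):1--50, 2016.

\bibitem{DMR} I.~Dinur, E.~Mossel, and O.~Regev. Conditional hardness for approximate coloring. \emph{SIAM J.\ Comput.}, 39, 2009.

\bibitem{EMR} R.~Eldan, D.~Mikulincer, and P.~Raghavendra. Noise stability on the Boolean hypercube via a renormalized Brownian motion. arXiv:2208.06508, 2022.

\bibitem{GW} M.~X.~Goemans and D.~P.~Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J.\ ACM}, 42, 1995.

\bibitem{Has} J.~H\aa stad. Some optimal inapproximability results. \emph{J.\ ACM}, 48, 2001.

\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{Proc.\ STOC}, 2002.

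\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J.\ Comput.}, 37, 2007.

\bibitem{LLZ} M.~Lewin, D.~Livnat, and U.~Zwick. Improved rounding techniques for the MAX 2-SAT and MAX DI-CUT problems. In \emph{Proc.\ IPCO}, 2002.

\bibitem{Man} P.~Manurangsi. A note on Max $k$-Vertex Cover: faster FPT-AS, smaller approximate kernel and improved approximation. In \emph{Proc.\ SOSA}, 2019.

\bibitem{MN} E.~Mossel and J.~Neeman. Robust optimality of Gaussian noise stability. \emph{J.\ Eur.\ Math.\ Soc.}, 17, 2015.

\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann.\ of Math.}, 171, 2010.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{UGT} OpenAI. The Unique Games Theorem. Preprint, \url{https://github.com/openai/math}, September 2026.

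\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc.\ SODA}, 2012.

\end{thebibliography}

\end{document}
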